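\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\lr}{\longrightarrow}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mE}{\mathsf{E}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tl}{\tilde{\ell}}

\title{A short proof of Polizzi's inequalities for isotrivial fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X \lr C$ be a relatively minimal isotrivial fibration, where $X$ is not ruled and is not a quasi-bundle. For $g(C)\geq 1$, Polizzi obtained the sharp bound $K_X^2\leq 8\chi(\mO_X)-2$, described the surfaces attaining it, and improved it to the sharp bound $K_X^2\leq 8\chi(\mO_X)-5$ for $K_X$ ample. We give a short proof of these statements, based on Zariski's lemma and Noether's formula. It needs no continued fractions, no classification of group actions and no computer, and it gives both inequalities over any base curve.
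\end{abstract}

\maketitle

\section{Introduction}

A fibration $\varphi\colon X\lr C$ of a smooth projective surface over a curve is \emph{isotrivial} if any two of its smooth fibres are isomorphic. The basic examples come from a finite group $G$ with faithful actions on two curves $C_1$ and $C_2$. The minimal resolution $S$ of the diagonal quotient $T=(C_1\times C_2)/G$ is fibred over $C_2/G$ and is called a \emph{standard isotrivial fibration}. It is a \emph{quasi-bundle} if the diagonal action is free, and then $K_S^2=8\chi(\mO_S)$.

Serrano \cite{Se96} and Tan \cite{Tan96} showed that $K_X^2\leq 8\chi(\mO_X)$ for all isotrivial fibrations. Our subject is the following refinement, proved by Polizzi \cite[Theorem B]{Pol10} under the standing assumption $g(C)\geq 1$; see also the survey \cite{Pol15}.

\begin{main}
Let $\varphi\colon X\lr C$ be a relatively minimal isotrivial fibration. Suppose that $X$ is not ruled and is not isomorphic to a quasi-bundle.
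\begin{itemize}
\item[$(i)$] One has $K_X^2\leq 8\chi(\mO_X)-2$. In case of equality, and provided $g(C)\geq 1$, the surface $X$ is minimal of general type and the singular locus of its canonical model consists of two ordinary double points.
\item[$(ii)$] If $K_X$ is ample, then $K_X^2\leq 8\chi(\mO_X)-5$.
\item[$(iii)$] Both bounds are attained with $g(C)=1$.
\end{itemize}
\end{main}

The proof in \cite{Pol10} writes $8\chi(\mO_X)-K_X^2$ as a sum of contributions $\delta(F)$ of the fibres. Each $\delta(F)$ is a continued fraction expression minus the number of curves contracted by $S\lr X$. This difference is estimated by sorting the contractions into four families and applying Riemenschneider's duality. In $(ii)$ two fibres survive the estimates, and they are excluded by means of the lists of group actions in genus $2$ and $3$ and of computations in \texttt{GAP4}. Lu and Tan \cite{LuTan13} later gave another proof of the inequality in $(i)$, for fibre genus at least $2$ and any base. They deduce it from a classification of all singular fibres, isotrivial or not, with $2c_2(F)-c_1^2(F)<6$, a range which does not reach $(ii)$.

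We keep Polizzi's decomposition into local terms and, in $(ii)$, his reduction to a single fibre. The rest is shortened by two observations.
\begin{itemize}
\item When it is computed on $X$ rather than on $S$, the number $3\delta(F)$ is a \emph{sum of four non-negative terms}, see \eqref{eq:delta}. So we never need to know which curves are contracted, and $(i)$ follows in a few lines.
\item Noether's formula gives $8\chi(\mO_X)-K_X^2\equiv e(X) \pmod 4$. This congruence replaces all the group theory in $(ii)$.
\end{itemize}
Formula \eqref{eq:delta} is a rearrangement, in the isotrivial case, of Tan's formulae for the Chern numbers of a fibre \cite[Theorem 3.1]{Tan96}, on which \cite{LuTan13} also relies. We prove it directly, without semistable reduction. The reduction modulo $2$ of the congruence appears for standard fibrations in \cite[Section 4]{BaPi16}, and Noether's formula is used once in \cite{Pol10} to discard a fibre of genus $1$. The examples in $(iii)$ are due to Penegini \cite{Pe11} and to Mistretta and Polizzi \cite{MiPol10}; we verify them by hand.

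Section \ref{sec:prel} collects the general facts we need. In Section \ref{sec:standard} we compute the invariants of $S$, in Section \ref{sec:nonmin} we examine the contraction $S\lr X$, and in Section \ref{sec:relmin} we prove the Main Theorem.

\medskip
\noindent\textbf{Notations and conventions.} We work over $\mathbb{C}$. A surface is \emph{ruled} if its Kodaira dimension is $-\infty$. We write $e$ for the topological Euler number. A $(-n)$-\emph{curve} is a smooth rational curve of self-intersection $-n$.

\section{Preliminaries}\label{sec:prel}

\subsection{Fibred surfaces}
Let $V\lr C$ be a fibration of a smooth projective surface, with fibres of genus $g$. Besides adjunction and Noether's formula $12\chi(\mO_V)=K_V^2+e(V)$, we use the following facts from \cite[III.8, III.11, V.12]{BPV84}.
\begin{itemize}
\item (Zariski's lemma.) A divisor $A$ supported on a fibre $F$ satisfies $AF=0$ and $A^2\leq 0$, and $A^2=0$ exactly when $A$ is a rational multiple of $F$.
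\item $e(V)=4(g-1)(g(C)-1)+\sum_F\big(e(F)+2g-2\big)$.
\item If $g\geq 1$, the relatively minimal model is unique. If $g=1$, it has $K^2=0$.
\end{itemize}

\subsection{Hirzebruch-Jung strings}
A \emph{string} is a chain $\mE=Z_1+\dots+Z_k$ of smooth rational curves with $Z_i^2=-b_i\leq -2$, $Z_iZ_{i+1}=1$ and no other intersections. We call $Z_k$ its \emph{tip}. The intersection matrix is negative definite, so there is a unique $\mathbb{Q}$-divisor $N_{\mE}=\sum x_iZ_i$ such that
\[
N_{\mE}Z_i=0 \quad (i<k), \qquad N_{\mE}Z_k=-1.
\]
Put $\beta(\mE):=-N_{\mE}^2=x_k$. For $k=1$ this is $1/b_1$.

\begin{lemma}\label{lem:beta}
We have $0<\beta(\mE)<1/(b_k-1)$.
\end{lemma}

\begin{proof}
With $x_0=0$ and $x_{k+1}=1$, the conditions on $N_{\mE}$ read
\[
x_{i+1}-x_i=(x_i-x_{i-1})+(b_i-2)x_i, \qquad 1\leq i\leq k.
\]
If $x_1\leq 0$ the sequence is non-increasing, which contradicts $x_{k+1}=1$. So $x_1>0$ and the sequence is strictly increasing. Hence $1=b_kx_k-x_{k-1}>(b_k-1)x_k>0$.
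\end{proof}

\section{Standard isotrivial fibrations}\label{sec:standard}

From now on $\varphi\colon X\lr C$ is a relatively minimal isotrivial fibration with fibres of genus $g\geq 1$. The only result on isotrivial fibrations that we quote is the description of the standard model. It comes from a monodromy argument and from the resolution of cyclic quotient singularities.

\begin{theorem}[{\cite[Section 2 and Theorem 2.1]{Se96}}]\label{thm:serrano}
There is a finite group $G$ acting faithfully on smooth projective curves $C_1$ and $C_2$, with $g(C_1)=g$ and $C_2/G=C$, such that $X$ is birational over $C$ to $T=(C_1\times C_2)/G$.

Let $\lambda\colon S\lr T$ be the minimal resolution and $\alpha\colon S\lr C$ the induced fibration. Let $y\in C_2$ have stabilizer $H$, and let $\tF$ be the fibre of $\alpha$ over the image of $y$. Then
\[
\tD:=\tF_{\mathrm{red}}=Y+\mE_1+\dots+\mE_r,
\]
where $Y\cong C_1/H$ has multiplicity $|H|$ in $\tF$, and $r\neq 1$ is the number of branch points of $C_1\lr C_1/H$. The $\mE_i$ are the disjoint strings resolving the singular points of $T$ on this fibre. Each of them meets $Y$ once, transversally, on its first component.
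\end{theorem}

Let $\tl$ be the number of components of $\tD$ and put $\beta:=\sum_i\beta(\mE_i)$. A fibre with $r>0$ will be called \emph{special}. If there is no special fibre, then $G$ acts freely on $C_1\times C_2$ and $X=S$ is a quasi-bundle. The sums below run over all fibres and have finitely many non-zero terms.

\begin{proposition}\label{prop:S}
The invariants of $S$ are
\begin{align}
e(S)&=4(g-1)(g(C)-1)+\sum\big(2(g-g(Y))+\tl-1\big), \label{eq:eS}\\
K_S^2&=8(g-1)(g(C)-1)+\sum\big(4(g-g(Y))+\tD^2-\beta\big). \label{eq:KS}
\end{align}
\end{proposition}

\begin{proof}
The curve $\tD$ is a tree whose components other than $Y$ are rational, so
\[
e(\tD)=2-2g(Y)+\tl-1, \qquad K_S\tD+\tD^2=2g(Y)-2.
\]
The first equality gives \eqref{eq:eS}. Put $R:=\sum(\tF-\tD)$ and $L:=K_S-\alpha^*K_C-R$. Expanding the square and using the second equality, we find
\[
L^2=K_S^2-8(g-1)(g(C)-1)-\sum\big(4(g-g(Y))+\tD^2\big).
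\]
It remains to see that $L^2=-\sum\beta$.

The quotient map $\rho\colon C_1\times C_2\lr T$ is unramified outside a finite set, and $Y$ has coefficient $|H|-1$ in $R$. Therefore $\rho^*\lambda_*R$ is the pull-back of the ramification divisor of $C_2\lr C$. By the Hurwitz formula, $\rho^*\lambda_*L$ is equivalent to the pull-back of $K_{C_1}$, so $(\lambda_*L)^2=0$. On the other hand, for a component $Z$ of a string we have
\begin{equation}\label{eq:tip}
LZ=(K_S+\tD)Z=Z(\tD-Z)-2=
\begin{cases}-1&\text{if $Z$ is the tip,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Thus $L=\lambda^*\lambda_*L+\sum_{\mE}N_{\mE}$. The summands are mutually orthogonal, so $L^2=-\sum\beta$.
\end{proof}

This splitting of $L$ is familiar in the theory of foliations: it is the Zariski decomposition of the canonical divisor of the foliation defined by $\alpha$, see \cite{Bru15}.

\section{The non-minimal case}\label{sec:nonmin}

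By uniqueness of the relatively minimal model, there is a birational morphism $\pi\colon S\lr X$ over $C$. Let $F$ be the fibre of $\varphi$ corresponding to $\tF$; we call it special if $\tF$ is. Put $D:=F_{\mathrm{red}}$ and let $\ell$ be the number of components of $D$. Near this fibre, $\pi$ factors as
\[
S=X_c\lr X_{c-1}\lr\cdots\lr X_0=X, \qquad c=\tl-\ell\geq 0,
\]
where $\sigma_j\colon X_j\lr X_{j-1}$ is the blow-up of a point $P_j$, with exceptional curve $E_j$. Let $D_j$ be the reduced fibre on $X_j$ and put
\[
m_j:=\operatorname{mult}_{P_j}D_{j-1}, \qquad M:=\sum_{j=1}^c m_j(m_j-2).
\]
Then
\begin{equation}\label{eq:blowup}
\begin{split}
D_j&=\sigma_j^*D_{j-1}-(m_j-1)E_j,\\
K_{X_j}+D_j&=\sigma_j^*(K_{X_{j-1}}+D_{j-1})-(m_j-2)E_j.
\end{split}
\end{equation}

\begin{lemma}\label{lem:contr}
Assume $c>0$. Then $Y=E_c$, and $Y$ lies over every $P_j$. Moreover $m_j\geq 2$ for all $j$, $\,3\leq m_c=r\leq \ell+2$, and
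\begin{equation}\label{eq:genus}
K_XD+D^2=-2+\sum_{j=1}^c(m_j-1)(m_j-2).
\end{equation}
\end{lemma}

\begin{proof}
The preimage of each $P_j$ in $S$ contains a $(-1)$-curve, and the strings contain none. So $Y$ lies over every $P_j$, $Y=E_c$ and $m_c=Y(\tD-Y)=r$. Since $Y$ is rational, \eqref{eq:genus} follows from \eqref{eq:blowup}. Since $g\geq 1$, the cover $C_1\lr Y$ has $r\geq 3$ branch points.

Blow-ups preserve normal crossings, and $D_{c-1}$ has multiplicity at least $3$ at $P_c$. Hence $D_{j-1}$ cannot be smooth at $P_j$, that is $m_j\geq 2$. Finally, $P_c$ lies on at most two exceptional curves of $X_{c-1}\lr X$. So at least $r-2$ of the curves meeting $Y$ are not contracted by $\pi$, and $\ell\geq r-2$.
\end{proof}

In particular, each summand of $M$ is $0$, $3$ or at least $8$, according as $m_j=2$, $m_j=3$ or $m_j\geq 4$.

\begin{lemma}\label{lem:ample}
Assume that $c>0$ and that $K_X$ is ample. If $r=3$, then at least two of the $m_j$ are equal to $3$. Consequently $M\geq 6$ for every $r$, and
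\begin{itemize}
\item[$(a)$] if $r=3$, then $M\neq 10,\,11$;
\item[$(b)$] if $M\leq 7$, then $M=6$, $\,m_1\leq 3$ and $K_XD+D^2=2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r=m_c=3$. Let $i$ be the largest index with $i<c$ and $m_i\geq 3$, and put $i=0$ if there is none. By \eqref{eq:blowup}, the pull-back of $K_{X_i}+D_i$ to $S$ is $K_S+\tD+Y$. The strict transform $Z$ of any component $\Gamma$ of $D_i$ lies in a string, so \eqref{eq:tip} gives
\[
(K_{X_i}+D_i)\Gamma=(K_S+\tD)Z+YZ\leq 1.
\]
If $i=0$, ampleness yields $D\Gamma\leq 0$ for every component $\Gamma$ of $D$. As $DF=0$, all these numbers vanish. Then $D^2=0$, and \eqref{eq:genus} gives $K_XD=0$, which is absurd. So $i>0$, and the choice $\Gamma=E_i$ gives $m_i-2\leq 1$. Hence $m_i=m_c=3$.

If $r\geq 4$, then $M\geq 8$. The remaining assertions now follow from the possible values of the summands of $M$ and from \eqref{eq:genus}.
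\end{proof}

\section{The relatively minimal model}\label{sec:relmin}

\subsection{The contribution of a fibre}
Put $\delta:=8\chi(\mO_X)-K_X^2$. For each fibre $F$ of $\varphi$, define $\delta(F)$ by
\begin{equation}\label{eq:delta}
3\delta(F)=2(\ell-1)+(-D^2)+\beta+M.
\end{equation}
The four terms are non-negative, and all except $\beta$ are integers by definition. They all vanish if $F$ is not special, whereas $\beta>0$ if $F$ is special. When $c=0$ the curve $D$ is a tree with $\ell-1$ nodes, and \eqref{eq:delta} becomes
\begin{equation}\label{eq:tree}
3\delta(F)=\beta+\sum_{\Gamma\subset D}(-\Gamma^2),
\end{equation}
the sum being over the components of $D$.

\begin{proposition}\label{prop:sum}
We have $\delta=\sum\delta(F)$ and
\begin{equation}\label{eq:mod4}
\delta\equiv\sum\big(2(g-g(Y))+\ell-1\big)\pmod 4.
\end{equation}
\end{proposition}

\begin{proof}
By Noether's formula, $3\delta=2e(X)-K_X^2$ and $\delta=e(X)-4\chi(\mO_X)$. A blow-down lowers $e$ by one and raises $K^2$ by one. So \eqref{eq:mod4} follows from \eqref{eq:eS}, and Proposition \ref{prop:S} gives
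\[
3\delta=\sum\big(2(\tl-1)-\tD^2+\beta-3c\big).
\]
Substituting $\tl=\ell+c$ and $\tD^2=D^2-\sum_j(m_j-1)^2$, we see that each summand is $3\delta(F)$.
\end{proof}

\begin{proposition}\label{prop:two}
If $g\geq 2$ and $F$ is special, then $\delta(F)\geq 2$. Equality holds only if $c=0$, $Y^2=-1$ and $D-Y$ consists of two disjoint $(-2)$-curves.
\end{proposition}

\begin{proof}
Assume $3\delta(F)\leq 6$, and recall that $\beta>0$.

Suppose $c>0$. Then $3\leq M<6$, so $m_c=3$ and all other $m_j$ are equal to $2$. Now \eqref{eq:delta} gives $2(\ell-1)-D^2\leq 2$. This forces $D^2=0$ if $\ell\geq 2$, and $D^2=0$ is automatic if $\ell=1$. Thus $F$ is a multiple of $D$, and $K_XD=0$ by \eqref{eq:genus}. This contradicts $g\geq 2$.

Hence $c=0$, and \eqref{eq:tree} gives $\sum(-\Gamma^2)\leq 5$. Since $Y^2\leq -1$ and $r\geq 2$, we must have $Y^2=-1$ and two strings, each a single $(-2)$-curve. Then $\beta=1$ and $\delta(F)=2$.
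\end{proof}

\subsection{The ample case}

\begin{proposition}\label{prop:five}
If $K_X$ is ample and there is a special fibre, then $\delta\geq 5$.
\end{proposition}

\begin{proof}
Assume $\delta\leq 4$. By ampleness, $g\geq 2$ and $X$ contains no $(-2)$-curves. So every special fibre has $\delta(F)>2$, by Proposition \ref{prop:two}. It follows that there is exactly one special fibre $F$, and that $\delta(F)=\delta\in\{3,4\}$. From \eqref{eq:delta} and \eqref{eq:mod4} we see that, for this fibre,
\begin{equation}\label{eq:parity}
\beta \text{ is a positive integer} \qquad\text{and}\qquad \delta-\ell \text{ is odd}.
\end{equation}

Suppose $c=0$. All components of the strings have self-intersection at most $-3$, so $1\leq\beta<r/2$ by Lemma \ref{lem:beta}. Hence $\ell\geq r+1\geq 4$. But \eqref{eq:tree} gives $3\delta\geq 2+3(\ell-1)$, so $\delta=\ell=4$, contradicting \eqref{eq:parity}.

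Therefore $c>0$, and $M\geq 6$ by Lemma \ref{lem:ample}. Then \eqref{eq:delta} gives $\ell\leq 3$, and by \eqref{eq:parity} the value of $\ell$ determines $\delta$.

\smallskip
\emph{Case $\ell=1$, $\delta=4$.} Here $D^2=0$ and $\beta+M=12$. Lemma \ref{lem:contr} gives $r=3$, so $\beta\in\{1,2\}$ by Lemma \ref{lem:beta}. This contradicts Lemma \ref{lem:ample}$(a)$.

\smallskip
\emph{Case $\ell=2$, $\delta=3$.} Here $-D^2+\beta+M=7$, so Lemma \ref{lem:ample}$(b)$ gives $D^2=0$ and $K_XD=2$. Thus $F=nD$ for some $n\geq 1$. The curve $D$ is simply connected, being a tree of spheres with a connected subtree collapsed. Therefore, if $t$ is a local parameter of $C$ at $\varphi(F)$, the local $n$-th roots of $t\circ\varphi$ glue to a holomorphic function near $D$. Since the nearby fibres are connected, $n=1$. Hence $2g-2=K_XD=2$, that is $g=2$.

By the Hurwitz formula, no non-trivial group acts freely on a curve of genus $2$. So all other fibres are smooth, and \eqref{eq:mod4} reads $3\equiv 2\cdot 2+1\pmod 4$, which is false.

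\smallskip
\emph{Case $\ell=3$, $\delta=4$.} Here $-D^2+\beta+M=8$, so Lemma \ref{lem:ample}$(b)$ gives $-D^2\leq 1$ and $K_XD=2-D^2\leq 3$. By ampleness, $D^2=-1$ and $K_X\Gamma=1$ for each of the three components $\Gamma$ of $D$.

Suppose that one of them misses $P_1$. As $\pi^{-1}(P_1)$ is connected and contains $Y$, it is then disjoint from the tip of the corresponding string. The image $\Gamma$ of this tip is a $(-3)$-curve with $\Gamma(D-\Gamma)=1$. Hence $(D-\Gamma)^2=D^2-2+3=0$, contradicting Zariski's lemma.

So all three components pass through $P_1$. They are smooth there because $m_1\leq 3$, hence they are $(-3)$-curves. Their three mutual intersection numbers are positive and, since $D^2=-1$, add up to $4$; so they are $2,1,1$. The numbers $D\Gamma$ are then $0,0,-1$, contradicting $DF=0$.
\end{proof}

\subsection{Examples and conclusion}
Let $C$ be an elliptic curve and let $G$ be a finite group generated by $u$ and $v$, with $h:=uvu^{-1}v^{-1}$ of order $n\geq 2$. By the Riemann existence theorem there is a connected $G$-cover $C_2\lr C$, branched over a single point, with a point $y\in C_2$ whose stabilizer is $\langle h\rangle$ and at which $h$ acts as the rotation by $e^{2\pi i/n}$. We use this cover in both examples.

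\begin{example}[cf.\ \cite{Pe11}]\label{ex:two}
Let $G$ be the alternating group on four letters, with $u=(123)$ and $v=(12)(34)$, so that $n=2$. Take $C_1=C_2$. The cover has six ramification points, so each of the three conjugate involutions of $G$ fixes two points. Thus the only singular fibre of $\alpha$ is $2Y+Z+Z'$, where $Z$ and $Z'$ are $(-2)$-curves and $Y^2=-1$. As $r=2$, Lemma \ref{lem:contr} shows that $X=S$, and \eqref{eq:tree} gives $\delta=2$. The surface $X$ dominates $C\times C$, so it is not ruled.
\end{example}

\begin{example}[cf.\ \cite{MiPol10}]\label{ex:five}
Let $C_1$ be the quartic $x_0^4+x_1^4+x_2^4=0$. Let $G\subset\operatorname{Aut}(C_1)$ be generated by $u=\operatorname{diag}(1,i,-1)$ and by the cyclic permutation $v$ of the coordinates for which $vuv^{-1}=\operatorname{diag}(-1,1,i)$. In $\mathrm{PGL}_3(\mathbb{C})$ we have
\[
h=\operatorname{diag}(-1,i,i)=\operatorname{diag}(i,1,1).
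\]
Both $h$ and $h^2$ fix exactly the four points of $C_1$ with $x_0=0$, and there $h$ multiplies the local coordinate $x_0/x_1$ by $i$. So $Y=C_1/\langle h\rangle$ is rational, and $T$ has four singular points of type $\frac14(1,1)$, each resolved by a $(-4)$-curve $Z_j$. The only singular fibre of $\alpha$ is $4Y+Z_1+\dots+Z_4$, and $Y^2=-1$.

Contracting $Y$ we obtain $X$, whose singular fibre is the sum of four concurrent $(-3)$-curves. We have $\ell=4$, $D^2=0$, $\beta=1$ and $M=8$, so $\delta=5$. By \eqref{eq:eS}, $e(X)=9$, whence $\chi(\mO_X)=1$ and $K_X^2=3$. Since $C$ is elliptic, these four curves are the only rational curves on $X$. Therefore $X$ is minimal of general type and has no $(-2)$-curves, so $K_X$ is ample.
\end{example}

\begin{proof}[Proof of the Main Theorem]
We have $g\geq 1$ because $X$ is not ruled, and there is a special fibre because $X$ is not a quasi-bundle. So $\delta>0$ by Proposition \ref{prop:sum}. If $g=1$, then $K_X^2=0$ and $\delta=8\chi(\mO_X)\geq 8$. If $g\geq 2$, then $\delta\geq 2$ by Proposition \ref{prop:two}.

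Assume $\delta=2$ and $g(C)\geq 1$. Then $g\geq 2$ and there is exactly one special fibre, of the shape described in Proposition \ref{prop:two}. Every rational curve on $X$ lies in a fibre. Hence $X$ is minimal, and its only $(-2)$-curves are the two disjoint ones in the special fibre. As $X$ is not ruled, $K_X$ is nef, and $K_X^2=8\chi(\mO_X)-2$ is non-zero. So $X$ is of general type, and its canonical model has two ordinary double points and no other singularities. This proves $(i)$.

Part $(ii)$ is Proposition \ref{prop:five}. Part $(iii)$ follows from Examples \ref{ex:two} and \ref{ex:five}, which are not quasi-bundles because $\delta\neq 0$.
\end{proof}

\begin{thebibliography}{MiPol10}

\bibitem[BPV84]{BPV84}
W. Barth, C. Peters, A. Van de Ven: \emph{Compact Complex Surfaces}, Springer-Verlag 1984.

\bibitem[BaPi16]{BaPi16}
I. Bauer, R. Pignatelli: Product-quotient surfaces: new invariants and algorithms, \emph{Groups Geom. Dyn.} \textbf{10} (2016); arXiv:1308.5508.

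\bibitem[Bru15]{Bru15}
M. Brunella: \emph{Birational Geometry of Foliations}, IMPA Monographs \textbf{1}, Springer 2015.

\bibitem[LuTan13]{LuTan13}
J. Lu, S. L. Tan: Inequalities between the Chern numbers of a singular fiber in a family of algebraic curves, \emph{Trans. Amer. Math. Soc.} \textbf{365} (2013); arXiv:1003.1767.

\bibitem[MiPol10]{MiPol10}
E. Mistretta, F. Polizzi: Standard isotrivial fibrations with $p_g=q=1$. II, \emph{J. Pure Appl. Algebra} \textbf{214} (2010), 344--369.

\bibitem[Pe11]{Pe11}
M. Penegini: The classification of isotrivially fibred surfaces with $p_g=q=2$, with an appendix by S. Rollenske, \emph{Collect. Math.} \textbf{62} (2011); arXiv:0904.1352.

\bibitem[Pol10]{Pol10}
F. Polizzi: Numerical properties of isotrivial fibrations, \emph{Geom. Dedicata} \textbf{147} (2010), 323--355; arXiv:0810.4195.

\bibitem[Pol15]{Pol15}
F. Polizzi: Isotrivially fibred surfaces and their numerical invariants, in \emph{Beauville Surfaces and Groups}, Springer 2015, 171--183; arXiv:1311.3145.

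\bibitem[Se96]{Se96}
F. Serrano: Isotrivial fibred surfaces, \emph{Ann. Mat. Pura Appl.} \textbf{171} (1996), 63--81.

\bibitem[Tan96]{Tan96}
S. L. Tan: On the invariants of base changes of pencils of curves, II, \emph{Math. Z.} \textbf{222} (1996), 655--676.

\end{thebibliography}

\end{document}
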